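\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb, cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rp}{\mathbb R_{+}}
\newcommand{\qp}{\mathbb Q_{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oZ}{\mathrm{Z}}
\newcommand{\oV}{\mathrm{V}}
\newcommand{\oW}{\mathrm{W}}
\newcommand{\bV}{\overline{\mathrm{V}}}
\newcommand{\starn}{\mathcal S_{0}^n}
\newcommand{\measn}{M(S)_{+}}
\newcommand{\cfn}{C(S)_{+}}
\newcommand{\bfn}{B(S)_{+}}
\newcommand{\poly}{\mathcal P_{\mathbb Q}}

\title[Measure-valued valuations: a short proof]{A short proof of the classification of measure-valued valuations on star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

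\begin{document}

\begin{abstract}
A short, self-contained proof is given of the integral representation of weak$^*$~continuous, measure-valued valuations on star bodies due to Ib\'a\~nez-Marcos, Ludwig, Tradacete, and Villanueva. It rests on a Lipschitz estimate and Lusin's theorem, and it assumes no result on scalar-valued valuations.
\end{abstract}

\subjclass[2020]{52B45, 52A30, 28A33}

\keywords{Star bodies; measure-valued valuation; Lusin's theorem}

\maketitle

\section{Introduction}

Hadwiger's theorem \cite{Hadwiger} says that the continuous, rigid motion invariant, real-valued valuations on convex bodies in $\R^n$ are the linear combinations of intrinsic volumes. Schneider \cite{Schneider} found a counterpart for measure-valued valuations, in which area measures play the role of intrinsic volumes.

In Lutwak's dual Brunn--Minkowski theory \cite{Lutwak}, convex bodies give way to the space $\starn$ of star bodies in $\R^n$ with the radial metric (the definitions are recalled in Section~\ref{s:notation}). A \emph{valuation} on this space is a map $\oZ$ such that
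$$\oZ(K\cup L)+\oZ(K\cap L)=\oZ(K)+\oZ(L)$$
whenever $K,L\in\starn$. Valuations on star-shaped sets were first studied by Klain \cite{Klain1996, Klain1997}. The continuous, real-valued valuations on $\starn$ were described in a series of papers by Villanueva \cite{Vi} and by Tradacete and Villanueva \cite{TV17, TV18}. Building on these, Ib\'a\~nez-Marcos, Ludwig, Tradacete, and Villanueva \cite{ILTV} recently settled the measure-valued case and deduced a characterization of dual area measures.

The purpose of this note is to give a simpler proof of their main result, \cite[Theorem~1.1]{ILTV}. Write $S=S^{n-1}$ for the unit sphere, $\measn$ for the cone of finite, non-negative Borel measures on $S$, and $\rp=[0,\infty)$.

\begin{theorem}[\cite{ILTV}]\label{th:main}
For a map $\oZ\colon\starn\to\measn$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\oZ$ is a weak$^*$~continuous valuation and $\oZ(\{0\})=0$.
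\item[(ii)] There are $\mu\in\measn$ and a $\mu$-strong Carath\'eodory, uniformly controlled map $U\colon\rp\times S\to\measn$, with $U(0,\cdot)=0$ $\mu$-almost everywhere, such that
$$\langle\oZ(L),g\rangle=\int_S\langle U(\rho_L(s),s),g\rangle\d\mu(s)$$
for all $L\in\starn$ and $g\in C(S)$.
\end{enumerate}
\end{theorem}

\noindent
In this statement, $\rho_L$ denotes the radial function, and the Carath\'eodory condition is that of Subsection~\ref{ss:SC}. \emph{Uniformly controlled} means that $\|U(\lambda,s)\|\le\zeta(\lambda)$ for some function $\zeta\colon\rp\to\rp$ and all $\lambda$ and $s$.

The proof in \cite{ILTV} depends on three substantial results about continuous, scalar-valued valuations. They are the decomposition into non-negative valuations \cite[Theorem~1.3]{TV17}, the extension to bounded Borel functions \cite[Theorem~1.1]{TV17}, and uniform continuity on bounded sets \cite[Theorem~3.8]{TV18}. The extension is built from contents and simple functions, and requires showing that Cauchy sequences are preserved. Uniform continuity is proved with the help of the Kadec--Pe\l czy\'nski splitting lemma, and a further argument \cite[Appendix~A]{ILTV} converts it into continuity of the kernel.

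We use none of these results. Our starting point is the estimate
\begin{equation}\label{eq:lip}
\|\oV(f)-\oV(h)\|\le\zeta(\lambda)\,\mu(\{f\ne h\})\qquad\text{for } 0\le f,h\le\lambda,
\end{equation}
where $\oV(\rho_L)=\oZ(L)$. It says that $\oV$ is Lipschitz, in the variation norm, for the distance $\mu(\{f\neq h\})$. By Lusin's theorem, continuous functions are dense among Borel functions for this distance, so the extension of $\oV$ is just that of a Lipschitz map from a dense set. A single measurable selection then shows that the Radon--Nikodym derivatives of the extension depend continuously on the radial variable. The decomposition theorem and uniform continuity drop out of the proof altogether.

Several ingredients are taken from earlier work, and we include their short proofs. The measures in Lemma~\ref{l:control} are Villanueva's \cite{Vi}, and their finiteness is \cite[Lemma~3.1]{TV17}. From \cite{ILTV} we take the way these measures are combined into $\mu$, and the passage from scalar kernels to $U$ through a countable set of test functions. Defining a kernel first at rational levels goes back to Chacon and Friedman \cite{CF} and to Drewnowski and Orlicz \cite{DO68, DO69}. The selection in Lemma~\ref{l:kernel} is a simplified form of the pasting argument in \cite[Lemma~3.5]{TV18}, which also follows Drewnowski and Orlicz (see \cite{AZ} for related results on superposition operators). Lusin's theorem is a familiar tool for integral functionals on continuous functions (see, for example, \cite{Perkkio}). What appears to be new is the extension by means of \eqref{eq:lip}, together with the observation that the selection can be applied directly to the densities.

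Section~\ref{s:notation} fixes the notation. In Section~\ref{s:control}, we prove \eqref{eq:lip} and extend the valuation, and in Section~\ref{s:char}, we prove Theorem~\ref{th:main}. The argument for (ii)$\Rightarrow$(i) in \cite{ILTV} treats $\zeta$ as bounded on bounded sets. This holds for the functions constructed there and here, but it is not part of the definition. Section~\ref{s:final} serves only to cover arbitrary $\zeta$.

\section{Notation and Preliminaries}\label{s:notation}

We write $C(S)$ and $B(S)$ for the continuous and the bounded Borel functions on $S$, both with the supremum norm, and $\cfn$ and $\bfn$ for their non-negative cones. For $\lambda\ge0$, the subsets of functions with values in $[0,\lambda]$ are $C_\lambda$ and $B_\lambda$. Numbers are identified with constant functions, $\chi_A$ is the characteristic function of $A$, and $\vee$ and $\wedge$ are the pointwise maximum and minimum.

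For $f,h\in C_\lambda$ and $\eps\ge0$, we use the truncation
$$T_\eps(f,h)=\big(f\vee(h-\eps)\big)\wedge(h+\eps).$$
It lies pointwise between $f$ and $h$, so it belongs to $C_\lambda$. Moreover,
\begin{equation}\label{eq:trunc}
\|T_\eps(f,h)-h\|_\infty\le\eps\qquad\text{and}\qquad T_\eps(f,h)=f\ \text{ on }\{|f-h|\le\eps\}.
\end{equation}

\subsection{Star bodies}
A \emph{star body} is a set $L=\{\lambda s: s\in S,\ 0\le\lambda\le\rho_L(s)\}$ with \emph{radial function} $\rho_L\in\cfn$. The \emph{radial metric} is $\|\rho_K-\rho_L\|_\infty$. Since $\rho_{K\cup L}=\rho_K\vee\rho_L$ and $\rho_{K\cap L}=\rho_K\wedge\rho_L$, the formula $\oV(\rho_L)=\oZ(L)$ identifies valuations on $\starn$ with maps on $\cfn$ that satisfy
\begin{equation}\label{eq:val}
\oV(f\vee h)+\oV(f\wedge h)=\oV(f)+\oV(h).
\end{equation}
Maps on $\cfn$ or $\bfn$ with this property are again called valuations.

\subsection{Measures}
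By the Riesz representation theorem, the space $M(S)$ of finite signed Borel measures, with the variation norm $\|\cdot\|$, is the dual of $C(S)$ under $\langle\nu,g\rangle=\int_S g\d\nu$. All these measures are regular. A map $\oV$ into $M(S)$ is \emph{weak$^*$~continuous} if $\langle\oV(\cdot),g\rangle$ is continuous for each $g\in C(S)$.

Besides the theorems of Radon--Nikodym, Dini, and Tietze and the usual convergence theorems, we need two textbook facts (see \cite[Proposition~11.16 and Theorem~7.10]{Folland}).
\begin{itemize}
\item \emph{Carath\'eodory's criterion.} An outer measure on $S$ that is additive on pairs of sets at positive distance restricts to a measure on the Borel sets.
\item \emph{Lusin's theorem.} For $\mu\in\measn$, $f\in B_\lambda$, and $\eps>0$, there is $h\in C_\lambda$ with $\mu(\{f\ne h\})<\eps$.
\end{itemize}

\subsection{Strong Carath\'eodory property}\label{ss:SC}
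Let $\mu\in\measn$. We call a function $K\colon\rp\times S\to\R$ \emph{$\mu$-strong Carath\'eodory} if each $K(\lambda,\cdot)$ is Borel and $K(\cdot,s)$ is continuous for all $s$ outside a Borel $\mu$-null set. Outside this set, $s\mapsto K(f(s),s)$ is then Borel for every $f\in\bfn$. A map $U$ with values in $\measn$ is $\mu$-strong Carath\'eodory if $\langle U(\cdot,\cdot),g\rangle$ is so for each $g\in C(S)$.

\section{A control measure and the extension to Borel functions}\label{s:control}

In this section and in Lemma~\ref{l:kernel}, $\oV\colon\cfn\to\measn$ is a weak$^*$~continuous valuation with $\oV(0)=0$. Its total mass
$$\oW(f)=\|\oV(f)\|=\langle\oV(f),1\rangle$$
is a continuous, non-negative valuation. In particular, $\oW(f\vee h)\le\oW(f)+\oW(h)$, with equality if $f\wedge h=0$.

\begin{lemma}\label{l:control}
For $m\in\N$, there is $\mu_m\in\measn$ such that
\begin{equation}\label{eq:mum}
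\mu_m(G)=\sup\{\oW(f): f\in\cfn,\ f\le m\chi_G\}
\end{equation}
for every open set $G\subset S$.
\end{lemma}

\begin{proof}
Since $\oW$ is continuous at each constant function and $[0,m]$ is compact, there are $0=t_0<\dots<t_r=m$ such that $\oW$ is bounded on the functions with values in any one of the intervals $[t_j,t_{j+1}]$. As $\oW(f)\le\oW(f\wedge t_j)+\oW(f\vee t_j)$, induction on $j$ shows that $\oW$ is bounded on $C_{t_{j+1}}$. So the supremum in \eqref{eq:mum} is finite.

Define $\mu_m$ on open sets by \eqref{eq:mum}. It is monotone, vanishes on $\emptyset$, and satisfies $\mu_m(G\cup H)\ge\mu_m(G)+\mu_m(H)$ for disjoint $G$ and $H$. It is also countably subadditive. Indeed, let $G=\bigcup_iG_i$ with $G_i$ open, and choose $u_i\in\cfn$ with $\{u_i>0\}=G_i$. If $f\in\cfn$ and $f\le m\chi_G$, then the functions $f_k=\bigvee_{i\le k}(f\wedge ku_i)$ increase to $f$, uniformly by Dini's theorem. Hence,
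$$\oW(f)=\lim_{k\to\infty}\oW(f_k)\le\sum\nolimits_i\mu_m(G_i).$$
Therefore, $\mu_m(A)=\inf\{\mu_m(G): G\supset A\text{ open}\}$ defines an outer measure. If two sets have positive distance, then every open set containing both contains disjoint open neighborhoods of them. Thus, Carath\'eodory's criterion applies.
\end{proof}

With $c_m=2^m(1+\mu_m(S))$, we set
$$\mu=\sum_{m=1}^\infty\frac{\mu_m}{c_m}\qquad\text{and}\qquad\zeta(\lambda)=2c_m\ \text{ for } m-1\le\lambda<m.$$
Then $\mu\in\measn$, the function $\zeta$ is non-decreasing, and
$$d(f,h)=\mu(\{f\ne h\})$$
is a pseudometric on $\bfn$. The next lemma is the estimate \eqref{eq:lip}.

\begin{lemma}\label{l:lip}
If $f,h\in C_\lambda$, then $\|\oV(f)-\oV(h)\|\le\zeta(\lambda)\,d(f,h)$.
\end{lemma}

\begin{proof}
Let $m-1\le\lambda<m$ and $G=\{f\ne h\}$. For $\eps>0$, put
$$h_\eps=T_\eps(f,h)\qquad\text{and}\qquad u=m\,\big(1\wedge\eps^{-1}|f-h|\big).$$
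At each point, $h_\eps=f$ or $u=m$, so $f\vee u=h_\eps\vee u$. Apply \eqref{eq:val} to the pairs $f,u$ and $h_\eps,u$ and subtract. Since $u\le m\chi_G$, we get
$$\|\oV(f)-\oV(h_\eps)\|=\|\oV(f\wedge u)-\oV(h_\eps\wedge u)\|\le2\mu_m(G)\le\zeta(\lambda)\,\mu(G).$$
As $\eps\to0$, we have $h_\eps\to h$ uniformly, so $\oV(h_\eps)\to\oV(h)$ in the weak$^*$ topology. The bound passes to weak$^*$ limits.
\end{proof}

\begin{proposition}\label{p:ext}
The valuation $\oV$ extends to a weak$^*$~continuous valuation $\bV\colon\bfn\to\measn$ such that
\begin{equation}\label{eq:lipB}
\|\bV(f)-\bV(h)\|\le\zeta(\lambda)\,d(f,h)
\end{equation}
for all $\lambda\ge0$ and $f,h\in B_\lambda$.
\end{proposition}

\begin{proof}
For $f\in B_\lambda$, Lusin's theorem gives $f_k\in C_\lambda$ with $d(f_k,f)\to0$. By Lemma~\ref{l:lip}, the measures $\oV(f_k)$ converge in norm to a limit $\bV(f)\in\measn$, which depends neither on the sequence nor on $\lambda$. Clearly, $\bV$ extends $\oV$ and satisfies \eqref{eq:lipB}. If also $d(h_k,h)\to0$, then $d(f_k\vee h_k,f\vee h)\to0$ and $d(f_k\wedge h_k,f\wedge h)\to0$, so \eqref{eq:val} passes to the limit.

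To prove continuity, let $f_k,f\in B_\lambda$ with $\delta_k=\|f_k-f\|_\infty\to0$. Given $\eps>0$, choose $h_k,h\in C_\lambda$ with $d(f_k,h_k)<\eps$ and $d(f,h)<\eps$, and put $h_k'=T_{\delta_k}(h_k,h)$. By \eqref{eq:trunc}, $h_k'\to h$ uniformly, and $h_k'=f_k$ at every point where $h_k=f_k$ and $h=f$. Hence, $d(f_k,h_k')<2\eps$, and \eqref{eq:lipB} gives
$$|\langle\bV(f_k)-\bV(f),g\rangle|\le3\eps\,\zeta(\lambda)\|g\|_\infty+|\langle\oV(h_k')-\oV(h),g\rangle|$$
for $g\in C(S)$. The last term tends to $0$, and $\eps$ was arbitrary.
\end{proof}

\section{Characterization of weak$^*$ continuous valuations}\label{s:char}

We first represent $\bV_g=\langle\bV(\cdot),g\rangle$ for a single test function $g$.

\begin{lemma}\label{l:kernel}
For $g\in C(S)$, there is $K_g\colon\rp\times S\to\R$, continuous in the first variable and Borel in the second, such that $K_g(0,s)=0$ and $|K_g(\lambda,s)|\le\zeta(\lambda)\|g\|_\infty$ for all $\lambda$ and $s$, and
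\begin{equation}\label{eq:scalar}
\bV_g(f)=\int_SK_g(f(s),s)\d\mu(s)
\end{equation}
for all $f\in\bfn$.
\end{lemma}

\begin{proof}
For $f\in B_\lambda$, the function $A\mapsto\bV_g(f\chi_A)$ on Borel sets is finitely additive by \eqref{eq:val}. By \eqref{eq:lipB} with $h=0$, its absolute value is at most $\zeta(\lambda)\|g\|_\infty\,\mu(A)$, so it is a signed measure. For a constant $f=q\in\qp=\mathbb Q\cap\rp$, let $K_g(q,\cdot)$ be a Borel density of this measure with respect to $\mu$, chosen so that $|K_g(q,\cdot)|\le\zeta(q)\|g\|_\infty$ and $K_g(0,\cdot)=0$ everywhere. If $f\in\bfn$ takes only rational values, then countable additivity gives
$$\bV_g(f)=\sum_{q\in\qp}\bV_g(q\chi_{\{f=q\}})=\sum_{q\in\qp}\int_{\{f=q\}}K_g(q,s)\d\mu(s),$$
so \eqref{eq:scalar} holds for such $f$.

We claim that, for $\mu$-almost every $s$, the function $K_g(\cdot,s)$ is uniformly continuous on bounded subsets of $\qp$. Fix $m\in\N$ and $\eps>0$. Call a pair $(p,q)$ of rational numbers in $[0,m]$ \emph{bad at $s$} if
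$$K_g(p,s)-K_g(q,s)>\eps.$$
Let $E$ be the set of points at which there are bad pairs with $|p-q|$ arbitrarily small. For $s\in E$, define $f(s)\in[0,m]$ as the monotone limit
$$f(s)=\lim_{j\to\infty}\Big(\inf\big\{p: (p,q)\text{ is bad at $s$ for some $q$ with } |p-q|<1/j\big\}\Big).$$
Then there are bad pairs at $s$ arbitrarily close to $(f(s),f(s))$. Enumerate all pairs once and for all, and let $(p_k(s),q_k(s))$ be the first one that is bad at $s$ and has both entries within $1/k$ of $f(s)$. Off $E$, set $f=p_k=q_k=0$.

There are countably many pairs, and each is bad on a Borel set, so $E$, $f$, $p_k$, and $q_k$ are Borel. The functions $p_k$ and $q_k$ take rational values and converge uniformly to $f$. By the case of \eqref{eq:scalar} already proved and the continuity of $\bV_g$ at $f$,
$$\eps\,\mu(E)\le\int_S\big(K_g(p_k(s),s)-K_g(q_k(s),s)\big)\d\mu(s)=\bV_g(p_k)-\bV_g(q_k)\longrightarrow0.$$
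Thus, $\mu(E)=0$. The claim follows by taking the union of the sets $E$ over $m\in\N$ and rational $\eps>0$.

Redefine $K_g(\cdot,s)=0$ for $s$ in this union, and extend each $K_g(\cdot,s)$ continuously to $\rp$. Approximating $\lambda$ from below by rational numbers, we see that $K_g(\lambda,\cdot)$ is Borel and bounded by $\zeta(\lambda)\|g\|_\infty$. Finally, for $f\in\bfn$, apply \eqref{eq:scalar} to $\lfloor kf\rfloor/k$ and let $k\to\infty$, using continuity on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With $\oV(\rho_L)=\oZ(L)$, the formula in (ii) reads
\begin{equation}\label{eq:rep}
\langle\oV(f),g\rangle=\int_S\langle U(f(s),s),g\rangle\d\mu(s)
\end{equation}
for $f\in\cfn$ and $g\in C(S)$.

Assume (i), and let $\mu$, $\zeta$, and $K_g$ be as above. Let $\poly\subset C(S)$ consist of the restrictions of polynomials with rational coefficients. This is a countable, dense, $\mathbb Q$-linear subspace, and its non-negative elements are dense in $\cfn$. For $q\in\qp$ and every Borel set $A$, the expression
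$$\int_AK_g(q,s)\d\mu(s)=\langle\bV(q\chi_A),g\rangle$$
is additive in $g$ and non-negative for $g\ge0$. Since $\poly$ and $\qp$ are countable, there is a Borel $\mu$-null set $N$ such that, for $s\notin N$ and $\lambda\in\qp$, the functional $g\mapsto K_g(\lambda,s)$ is additive and positive on $\poly$. By continuity, the same is true for all $\lambda\in\rp$. Being bounded by $\zeta(\lambda)\|g\|_\infty$, this functional extends to a positive linear functional on $C(S)$, that is, to a measure $U(\lambda,s)\in\measn$. For $s\in N$, put $U(\lambda,s)=0$. Then $U(0,s)=0$ and $\|U(\lambda,s)\|\le\zeta(\lambda)$ for all $\lambda$ and $s$.

For $g\in C(S)$, choose $g_j\in\poly$ with $g_j\to g$. For $s\notin N$, we have
$$|\langle U(\lambda,s),g\rangle-K_{g_j}(\lambda,s)|\le\zeta(\lambda)\|g-g_j\|_\infty,$$
and the right side tends to $0$ uniformly for bounded $\lambda$. Hence, $\langle U(\lambda,s),g\rangle$ is continuous in $\lambda$ and Borel in $s$, and \eqref{eq:scalar} for $g_j$ yields \eqref{eq:rep} in the limit. This proves (ii).

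Conversely, assume (ii). Then $\oV(0)=0$. At each point, $f\vee h$ and $f\wedge h$ take the same two values as $f$ and $h$, so \eqref{eq:rep} implies \eqref{eq:val}. If $f_k\to f$ in $\cfn$, then $\langle U(f_k(s),s),g\rangle\to\langle U(f(s),s),g\rangle$ for $\mu$-almost every $s$. Weak$^*$ continuity therefore follows by dominated convergence, provided that
$$F(s)=\sup\nolimits_k\|U(f_k(s),s)\|$$
is $\mu$-integrable. If $\zeta$ is bounded on bounded sets, then $F$ is bounded. For arbitrary $\zeta$, apply Lemma~\ref{l:dom} below to $K(\lambda,s)=\langle U(\lambda,s),1\rangle$. Its hypothesis holds by \eqref{eq:rep} with $g=1$.
\end{proof}

\begin{remark}
Uniform continuity of $\bV_g$ on bounded sets, on which the earlier proof depends, is now a consequence. Indeed, by \eqref{eq:scalar}, the modulus of continuity of $\bV_g$ on $B_\lambda$ is at most the integral of the moduli of continuity of the functions $K_g(\cdot,s)$ on $[0,\lambda]$, and this integral tends to $0$ by dominated convergence.
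\end{remark}

\section{A final remark on the control function}\label{s:final}

The following lemma shows that (ii)$\Rightarrow$(i) requires no bound on $U$ beyond the finiteness of the measures $\oZ(L)$. It is in the spirit of Krasnosel'ski\u{\i}'s theorem on the automatic continuity of superposition operators \cite{Kr}; see \cite{TV20} for a related statement about valuations on order continuous Banach lattices.

\begin{lemma}\label{l:dom}
Let $\mu\in\measn$, and let $K\colon\rp\times S\to\rp$ be $\mu$-strong Carath\'eodory with $\int_SK(h(s),s)\d\mu(s)<\infty$ for every $h\in\cfn$. If $f_k\to f$ in $\cfn$, then $F(s)=\sup_kK(f_k(s),s)$ is $\mu$-integrable.
\end{lemma}

\begin{proof}
After a change on a null set, every $K(\cdot,s)$ is continuous, so $F$ is Borel and finite everywhere. Suppose that $F$ is not integrable. By compactness, there is $s_0\in S$ such that $F$ has infinite integral over each neighborhood of $s_0$, and hence over each punctured open ball $G$ about $s_0$. Since the functions $\varphi_k(s)=K(f_k(s),s)$ are integrable, the same is true of $\sup_{k\ge j}\varphi_k$ for every $j$.

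Given $j$ and $G$, monotone convergence yields $l$ with $\int_G\max_{j\le k\le l}\varphi_k\d\mu>1$. Partition $G$ according to the first index at which this maximum is attained, and approximate the finitely many parts from inside by compact sets. We obtain a compact set $D_j\subset G$ and a continuous function $h_j$ on $D_j$, equal at each point to some $f_k$ with $k\ge j$, such that
$$\int_{D_j}K(h_j(s),s)\d\mu(s)>1.$$
Do this for $j=1,2,\dots$, each time with a punctured ball $G$ of radius at most $1/j$ that misses $D_1,\dots,D_{j-1}$. The set $\{s_0\}\cup\bigcup_jD_j$ is compact. The function equal to $h_j$ on $D_j$ and to $f(s_0)$ at $s_0$ is continuous on it, because $f_k\to f$ uniformly. By Tietze's theorem, it extends to some $h\in\cfn$. Then $\int_SK(h(s),s)\d\mu(s)=\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
J.~Appell and P.~P. Zabrejko, \emph{Continuity properties of the superposition operator}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989), 186--210.

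\bibitem{CF}
R.~V. Chacon and N.~Friedman, \emph{Additive functionals}, Arch. Rational Mech. Anal. \textbf{18} (1965), 230--240.

\bibitem{DO68}
L.~Drewnowski and W.~Orlicz, \emph{On orthogonally additive functionals}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 883--888.

\bibitem{DO69}
L.~Drewnowski and W.~Orlicz, \emph{Continuity and representation of orthogonally additive functionals}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{17} (1969), 647--653.

\bibitem{Folland}
G.~B. Folland, \emph{Real Analysis}, second ed., Wiley, New York, 1999.

\bibitem{Hadwiger}
H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{ILTV}
J.~S. Ib\'a\~nez-Marcos, M.~Ludwig, P.~Tradacete, and I.~Villanueva, \emph{Measure-valued valuations on star bodies}, arXiv:2606.30538 (2026).

\bibitem{Klain1996}
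D.~Klain, \emph{Star valuations and dual mixed volumes}, Adv. Math. \textbf{121} (1996), 80--101.

\bibitem{Klain1997}
D.~Klain, \emph{Invariant valuations on star-shaped sets}, Adv. Math. \textbf{125} (1997), 95--113.

\bibitem{Kr}
M.~A. Krasnosel'ski\u{\i}, \emph{Topological Methods in the Theory of Nonlinear Integral Equations}, Macmillan, New York, 1964.

\bibitem{Lutwak}
E.~Lutwak, \emph{Dual mixed volumes}, Pacific J. Math. \textbf{58} (1975), 531--538.

\bibitem{Perkkio}
A.-P. Perkki\"o, \emph{Conjugates of integral functionals on continuous functions}, arXiv:1701.03745 (2017).

\bibitem{Schneider}
R.~Schneider, \emph{Kinematische Ber\"uhrma\ss e f\"ur konvexe K\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{44} (1975), 12--23.

\bibitem{TV17}
P.~Tradacete and I.~Villanueva, \emph{Radial continuous valuations on star bodies}, J. Math. Anal. Appl. \textbf{454} (2017), 995--1018.

\bibitem{TV18}
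P.~Tradacete and I.~Villanueva, \emph{Continuity and representation of valuations on star bodies}, Adv. Math. \textbf{329} (2018), 361--391.

\bibitem{TV20}
P.~Tradacete and I.~Villanueva, \emph{Valuations on Banach lattices}, Int. Math. Res. Not. IMRN (2020), 287--319.

\bibitem{Vi}
I.~Villanueva, \emph{Radial continuous rotation invariant valuations on star bodies}, Adv. Math. \textbf{291} (2016), 961--981.

\end{thebibliography}

\end{document}
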